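\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Meinardus theorem for vector partitions,\\ uniform in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
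\maketitle

\begin{abstract}
The Hardy--Ramanujan formula counts the partitions of a multiset whose elements are all equal, and the Moser--Wyman formula counts them when the elements are all different. We prove a single asymptotic formula which holds for every multiset of $N$ elements, with relative error $O(N^{-1/2})$ and an absolute implied constant. Equivalently, it counts the partitions of a vector of any dimension and any shape, or the unordered factorizations of any integer with $N$ prime factors. It is a special case of a Meinardus type theorem for weighted vector partitions and assemblies. We deduce the asymptotics of $p(n,\ldots,n)$ with $n$ coordinates, asked for by Knuth. We also address two problems of Canfield, Erd\H{o}s and Pomerance: we find the exponents of the small primes in a highly factorable number, and we show that there are at least $(\log X)^{2-o(1)}$ such numbers up to $X$.
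\end{abstract}

\section{Statement of the results, history and motivation}

The aim of this paper is an asymptotic formula for the number of partitions of a vector, valid whatever its dimension and whatever the relative sizes of its coordinates. We use Khintchine's probabilistic method \cite{Kh}, in the form in which it was applied to Meinardus' theorem in \cite{GSE} and \cite{GS}, together with a conditioning that makes the coordinates independent. Section 1 describes the models, states the results and compares them with earlier work. All proofs are in Section 2.

Let $\bn=(n_1,\ldots,n_d)$ be a vector of positive integers and put
$$N=n_1+\cdots+n_d.$$
We denote by $p(\bn)$ the number of ways of writing $\bn$ as an unordered sum of nonzero vectors with nonnegative integer coordinates. This is the number of partitions of a multiset with multiplicities $n_1,\ldots,n_d$. If an integer $\nu$ has exponents $n_1,\ldots,n_d$ in its prime decomposition, then $p(\bn)$ is also the number $F(\nu)$ of unordered factorizations of $\nu$ into factors greater than $1$.

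We allow the parts to carry weights. Fix a sequence $\{b_k\ge0,\ k\ge0\}$ with $b_0=1$, give the part $\bk=(k_1,\ldots,k_d)$ the weight $b_\bk=b_{k_1}\cdots b_{k_d}$, and set
$$B(z)=\sum_{k\ge0}b_kz^k,\qquad Z(\bz)=\prod_{j=1}^dB(z_j)=\sum_{\bk}b_\bk\bz^\bk .$$
Weighted partitions (Bose--Einstein statistics) and assemblies (Maxwell--Boltzmann statistics) have the generating functions
$$\prod_{\bk\ne\mathbf 0}(1-\bz^\bk)^{-b_\bk}\qquad\text{and}\qquad\exp\Big(\sum_{\bk\ne\mathbf 0}b_\bk\bz^\bk\Big).$$
Writing $\bz^m=(z_1^m,\ldots,z_d^m)$, we see that both are of the form
\begin{equation}\label{f}
f(\bz)=\sum_\bk c_\bk\bz^\bk=\exp\Big(\sum_{m\ge1}\frac{a_m}{m}\big(Z(\bz^m)-1\big)\Big),\qquad a_1=1,\quad 0\le a_m\le1 .
\end{equation}
For partitions all $a_m$ equal $1$, and for assemblies $a_m=0$ when $m\ge2$. In particular $c_\bn=p(\bn)$ when all $a_m$ and all $b_k$ equal $1$. In physical terms, $c_\bn$ counts the states of an ideal gas with $d$ conserved charges.

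For a free parameter $\bd\in(0,\infty)^d$ write $e^{-\bd}=(e^{-\delta_1},\ldots,e^{-\delta_d})$. Khintchine's representation is
\begin{equation}\label{rep}
c_\bk=e^{\bk\cdot\bd}f(e^{-\bd})\,\PP(\bU=\bk),\qquad \bk\in\BZ_+^d,
\end{equation}
and it may be read as the definition of the random vector $\bU$. We choose $\bd$ so that $\BE\bU=\bn$, that is, as the point of minimum of the entropy
$$\Phi(\bd)=\bn\cdot\bd+\log f(e^{-\bd}).$$
Let $\Sigma$ be the Hessian of $\Phi$ at this point. It is the covariance matrix of $\bU$.

Our hypotheses concern only the one-dimensional sequence $\{b_k\}$.

\medskip
{\bf Condition $(I)$.} We have $b_1>0$, and there is $\rho>0$ such that $\sum_{k\le t}b_k\asymp t^\rho$ for $t\ge1$.

\medskip
{\bf Condition $(II)$.} There is $\kappa\in(0,\rho]$ such that
$$B(x)-|B(xe^{i\theta})|\gg(1-x)^{-\kappa},\qquad \tfrac12\le x<1,\quad 1-x\le|\theta|\le\pi .$$

{\bf Remark.} In the setting of \cite{M} and \cite{GS}, the growth assumption in $(I)$ follows from the Wiener--Ikehara theorem, with $\rho$ the rightmost pole of $\sum b_kk^{-s}$. Condition $(II)$ is the analogue of Meinardus' third condition, with the modulus in place of the real part. Both conditions hold whenever $b_k\asymp k^{\rho-1}$ for $k\ge1$. Indeed, $B(z)-c(1-z)^{-\rho}$ then has nonnegative coefficients for some $c>0$, and $|1-xe^{i\theta}|^2\ge(1+2/\pi^2)(1-x)^2$ in the range of $(II)$. This covers the weights $\binom{k+l}{l}$ discussed in \cite{GS}.

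Under $(I)$ the function $\Phi$ is strictly convex, and it tends to infinity at the boundary of $(0,\infty)^d$ and at infinity. So its point of minimum exists and is unique.

\begin{theorem}[Meinardus type theorem, uniform in the dimension]\label{main}
Let conditions $(I)$ and $(II)$ hold. Then, as $N\to\infty$,
\begin{equation}\label{formula}
c_\bn=\frac{e^{\bn\cdot\bd}f(e^{-\bd})}{\sqrt{\det\Sigma}}\ \prod_{j=1}^d\frac{n_j^{\,n_j+1/2}e^{-n_j}}{n_j!}\ \cdot\Big(1+O\big(N^{-\frac{\rho}{\rho+1}}\big)\Big),
\end{equation}
uniformly over all $d\ge1$ and all vectors $\bn$ of $d$ positive integers with sum $N$. The implied constant depends only on $\{b_k\}$.
\end{theorem}

We single out three consequences.

\medskip
\noindent{\bf Corollaries.}

$(i)$ {\bf Multisets and factorizations.} Formula \eqref{formula} gives the number of partitions of every multiset of size $N$, and the value $F(\nu)$ for every $\nu$ with $N$ prime factors counted with multiplicity, with relative error $O(N^{-1/2})$ and an absolute constant.

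$(ii)$ {\bf The range of the Gaussian law.} As $N\to\infty$, the normal local limit law $\PP(\bU=\bn)\sim\big((2\pi)^d\det\Sigma\big)^{-1/2}$ holds if and only if $\sum_j1/n_j\to0$.

$(iii)$ {\bf The case of no dominant coordinates.} If $\sum_jn_j^2=o(N^2/\log^2N)$, then
\begin{equation}\label{explicit}
p(\bn)\sim\frac{e^{k-N-1}}{\sqrt N}\prod_{j=1}^d\frac{(k+n_j)^{n_j}}{n_j!},\qquad\text{where } k>0 \text{ solves } k=\prod_{j=1}^d\Big(1+\frac{n_j}{k}\Big).
\end{equation}
In particular, with $n$ coordinates,
$$p(n,\ldots,n)\sim\frac{(k+n)^{n^2}e^{k-n^2-1}}{n\,(n!)^n},\qquad k=\Big(1+\frac nk\Big)^n .$$

The exponent $1/2$ in $(i)$ cannot be increased. For $d=1$, comparison with the Hardy--Ramanujan expansion shows that the error term in \eqref{formula} is asymptotic to $-\frac{3\sqrt6}{16\pi}N^{-1/2}$.

Our second result uses the size of the error term in an essential way. An integer $\nu$ is called \emph{highly factorable} if $F(\mu)<F(\nu)$ for all $\mu<\nu$.

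\begin{theorem}[Highly factorable numbers]\label{hf}
Let $\nu\to\infty$ through the highly factorable numbers.

$(i)$ For every fixed prime $p$, the exponent of $p$ in $\nu$ is asymptotic to
$$\frac{1}{p-1}\cdot\frac{\log\nu}{(\log\log\nu)^2}.$$

$(ii)$ The next highly factorable number is at most $\nu\big(1+(\log\nu)^{-1+o(1)}\big)$. Consequently, there are at least $(\log X)^{2-o(1)}$ highly factorable numbers up to $X$.
\end{theorem}

\noindent{\bf History and motivation.}
Meinardus \cite{M} extended the formula of Hardy and Ramanujan \cite{HR} to weighted partitions of an integer. Granovsky, Stark and Erlihson \cite{GSE} gave a probabilistic proof, and Granovsky and Stark \cite{GS} allowed the Dirichlet series of the weights to have several poles. Later developments include \cite{DT,BBBF,OY}. For $d=1$ these papers need less than condition $(II)$, and they go on to expand the saddle point in terms of $n$. Theorem~\ref{main} is meant to add to them only for $d>1$. The counting of BPS operators \cite{BFHH,LR}, which motivated \cite{GS}, leads to products such as \eqref{f}. The weights $\binom{k+l}{l}$ arise on setting $z_1=\cdots=z_d$ in the unweighted product, so that only the total charge is recorded. Here every charge is prescribed.

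For vectors of fixed dimension, different shapes have been treated by different formulae. When $d=2$, Auluck \cite{A} and Nanda \cite{Na} dealt with the case of one small coordinate, and Auluck and Wright \cite{W} with coordinates of comparable sizes. Bureaux \cite{Bu} used a bivariate local limit theorem to reach the range $n_1=O(\sqrt{n_2})$, $\log n_2=o(n_1)$. For higher fixed dimensions see Meinardus \cite{M2} and Robertson \cite{R}. At the opposite end, $p(1,\ldots,1)$ is a Bell number, evaluated by Moser and Wyman \cite{MW}, and Bender \cite{Be} treated multisets with bounded multiplicities (see also \cite{BDR}). Knuth \cite[exercises to Section 7.2.1.5]{Kn} proposed the case of $n$ coordinates equal to $n$ as a research problem. For arbitrary $\bn$, Balasubramanian and Srivastav \cite{BS} proved a lower bound for $p(\bn)$, in which the root $k$ of \eqref{explicit} already occurs. We know of no earlier asymptotic formula valid for all $\bn$.

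Canfield, Erd\H{o}s and Pomerance \cite{CEP} proved that highly factorable numbers satisfy
\begin{equation}\label{cep}
\log F(\nu)=L-(1+o(1))\frac{L\log\log L}{\log L},\qquad L=\log\nu .
\end{equation}
They asked for asymptotic formulae for the exponents of the small primes. They also asked whether the counting function of these numbers lies between two powers of $\log X$ with exponents greater than $1$. Theorem~\ref{hf} answers the first question and gives the lower bound in the second. It says nothing about the upper bound. Kim \cite{Ki} had shown that the ratio of consecutive highly factorable numbers tends to $1$, and the corresponding questions for ordered factorizations are studied in \cite{DHN}.

The obstacle to Theorem~\ref{main} is that $\bU$ need not obey a normal local limit law. For the Bell numbers the Gaussian prediction is wrong by a factor of about $(e/\sqrt{2\pi})^N$. So Gaussian approximation of the Fourier integral, as carried out for other counting problems of growing dimension in \cite{BH}, does not apply. We condition instead on a sequence of Poisson variables, given which the coordinates of $\bU$ are independent. This is a cycle index version of Dobi\'nski's formula. For set partitions it is Stam's urn model \cite{St}, and its first term gives the lower bound of \cite{BS}. The main new step is a one-dimensional local limit theorem whose error is small enough to be summed over all $d$ coordinates, even when $n_j=1$. The conditioning requires $a_m\ge0$, so selections (Fermi--Dirac statistics) are not covered.

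\section{Proofs}

Conditions $(I)$ and $(II)$ are assumed throughout, and $N$ is large. The letter $c$ denotes a positive constant which may change from line to line. In Subsections 2.1--2.3 all constants depend only on $\{b_k\}$, and in particular not on $d$, $j$ or $\bn$. The core of the argument is Proposition~\ref{cond}.

\subsection{Estimates of the generating functions}

For $0<x<1$ let $\zeta(x)$ be a random variable with $\PP(\zeta(x)=k)=b_kx^k/B(x)$. Define
$$g_m(u)=g_m(u;x)=\frac1x\,\frac{d}{du}\log B\big((xe^{(1-x)u})^m\big),\qquad m\ge1 .$$
Thus $xg_m$ is the derivative of the cumulant generating function of $(1-x)m\zeta(x^m)$. In particular $g_m(0)\ge0$ and $g_m'(0)\ge0$.

\begin{lemma}\label{one}
There is a constant $r\in(0,1/16]$ such that the following hold for $0<x<1$.

$(i)$ $B(x^2)\le e^{-cx}B(x)$, and $|B(xe^{i\theta})|\le B(x)\exp\big(-cx\theta^2/(1-x)^2\big)$ for $|\theta|\le1-x$.

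$(ii)$ $g_1(0)\gg1$ and $g_1'(0)\gg1$.

$(iii)$ The functions $g_m$ are analytic in $|u|\le2r$, and there
$$|g_m|+x^{-1}|g_m'-g_m|\ll\max(x,1/2)^{m/4}.$$
\end{lemma}

\proof Condition $(I)$ and partial summation give
\begin{equation}\label{B}
B(x)\asymp(1-x)^{-\rho},\qquad B'(x)\ll(1-x)^{-\rho-1}.
\end{equation}
Choose a constant $\eta\in(0,1/2)$ such that $\sum_{k\le2\eta t}b_k\le\frac12\sum_{k\le t}b_k$ for all $t\ge1/\eta$. Let $\zeta,\zeta'$ be independent copies of $\zeta(x)$. We claim that
\begin{equation}\label{spread}
\PP\big(\eta\le(1-x)(\zeta-\zeta')\le1\big)\gg x .
\end{equation}
Put $t=1/(1-x)$. If $t\ge1/\eta$, then $x^k\ge1/4$ for $k\le t$, so each of the events $\{\zeta'\le\eta t\}$ and $\{2\eta t<\zeta\le t\}$ has probability $\gg1$. If $t<1/\eta$, we use $\PP(\zeta=1,\zeta'=0)\gg x$. This proves \eqref{spread}. Parts $(i)$ and $(ii)$ follow from \eqref{spread} and the relations
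$$\frac{B(x^2)}{B(x)}\le\BE e^{-(1-x)\zeta},\qquad \frac{|B(xe^{i\theta})|^2}{B(x)^2}=\BE\cos\theta(\zeta-\zeta'),$$
$$g_1(0)=\frac{1-x}{x}\,\BE\zeta,\qquad g_1'(0)=\frac{(1-x)^2}{2x}\,\BE(\zeta-\zeta')^2 .$$

For $(iii)$ let $|u|\le1/4$ and $z=xe^{(1-x)u}$, so that $|z|\le\min(2x,x^{3/4})$. By \eqref{B}, the function $\beta_m(u)=B(z^m)/B(x^m)$ satisfies
$$\beta_m'(u)\ll m|z|^m\frac{1-x}{1-x^m}.$$
For $m\ge2$ the inequality of the means gives $(1-x^m)/(1-x)\ge(m-1)x^{(m-2)/2}$. Hence $\beta_1'\ll x$, and $\beta_m'\ll x^{2+(m-2)/4}$ for $m\ge2$. As $\beta_m(0)=1$, we can fix $r$ so that $|\beta_m-1|\le1/2$ for $|u|\le3r$ and all $m$. In this disc $g_m=\beta_m'/(x\beta_m)$ is analytic, $g_1\ll1$, and
\begin{equation}\label{gm}
g_1(u)=b_1e^u+O(x),\qquad g_m(u)\ll x^{1+(m-2)/4}\quad(m\ge2).
\end{equation}
The first relation follows from $g_1=(1-x)e^{(1-x)u}B'(z)/B(z)$ when $x$ is small, and from $g_1\ll1$ otherwise. Cauchy's estimate applied to \eqref{gm} gives $(iii)$. \qed

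From now on $\bd$ is the point of minimum of $\Phi$, and we write
$$x_j=e^{-\delta_j},\qquad y_j=\frac{x_j}{1-x_j},\qquad s=\sum_{j=1}^dx_j,\qquad K=Z(\bx),\qquad\lambda_m=\frac{a_m}{m}Z(\bx^m),$$
$$x_*=\max(1/2,x_1,\ldots,x_d),\qquad \omega_m=x_*^{m/4}.$$
Note that $\lambda_1=K$. The number $K$ will be our large parameter, and $s$ plays the role of an effective dimension.

\begin{lemma}\label{saddle}
$(i)$ $\sum_{m\ge2}\lambda_m\omega_m\ll Ke^{-cs}$, and hence $\sum_{m\ge1}\lambda_m\omega_m\ll K$.

$(ii)$ $n_j=Ky_j\big(g_1(0;x_j)+O(e^{-cs})\big)$, and $n_j\asymp Ky_j$.

$(iii)$ $(1-x_*)^{-\rho}\ll K$ and $N\ll K^{1+1/\rho}se^{-cs}$. In particular $K\to\infty$ as $N\to\infty$. Moreover $1\ll s\ll\log K$ and $d\ll K\log K$.
\end{lemma}

\proof Let $m\ge2$. For the largest of the $x_j$ we use \eqref{B} and the inequality $(1-x)/(1-x^m)\le1/m+1-x$. For the others we use $B(x^m)\le B(x^2)\le e^{-cx}B(x)$. This gives
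$$\lambda_m\ll Ke^{-cs}\,m^{-1}\big(m^{-\rho}+(1-x_*)^\rho\big).$$
Since $\sum\omega_m/m=-\log(1-x_*^{1/4})\ll(1-x_*)^{-\rho}$, part $(i)$ follows.

The equation $\partial\Phi/\partial\delta_j=0$ reads $n_j=y_j\sum_m\lambda_mg_m(0;x_j)$. All terms are nonnegative, so $(ii)$ follows from $(i)$ and Lemma~\ref{one}.

Using \eqref{B} for the largest $x_j$ and $B(x)\ge1+b_1x$ for the others, we get $K\gg(1-x_*)^{-\rho}e^{cs}$. By $(ii)$ we have $N\ll Ks/(1-x_*)$. These two bounds give the first two claims of $(iii)$, and also $s\ll\log K$. If $s\le1/2$ then $K=\prod(1+O(x_j))$ is bounded, so $s>1/2$ for large $N$. Finally $Kx_j\gg1$ for every $j$: this is clear if $x_j>1/2$, and otherwise $Kx_j\asymp n_j\ge1$. Hence $d\ll Ks$. \qed

\subsection{Asymptotics of the conditional probabilities}

{\bf Preliminaries.} Let $C=(C_1,C_2,\ldots)$ be independent Poisson variables with means $\lambda_m$. By \eqref{f} and \eqref{rep}, for $|w_j|\le1$,
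$$\BE\bw^\bU=\exp\sum_m\lambda_m\Big(\prod_j\frac{B(x_j^mw_j^m)}{B(x_j^m)}-1\Big)=\BE\prod_{j=1}^d\prod_{m\ge1}\Big(\frac{B(x_j^mw_j^m)}{B(x_j^m)}\Big)^{C_m}.$$
We may therefore take
\begin{equation}\label{mix}
U_j=\sum_{m\ge1}m\sum_{i=1}^{C_m}\zeta_{j,m,i},
\end{equation}
where the $\zeta_{j,m,i}$ are copies of $\zeta(x_j^m)$, independent of each other and of $C$. \emph{Given $C$, the coordinates $U_1,\ldots,U_d$ are independent.}

In this subsection we study one coordinate, and we drop the index $j$ from $x,y,n,U$ and from the quantities about to be defined. Put
$$G=\frac1K\sum_mC_mg_m,\qquad\bar G=\frac1K\sum_m\lambda_mg_m,\qquad H=G-\bar G,\qquad\gamma=\bar G'(0).$$
Let also $T=K^{-1}\sum_m\omega_mC_m$. This variable does not depend on $j$, and $\BE T\ll1$. By Lemmas~\ref{one} and~\ref{saddle}, in $|u|\le2r$ we have
\begin{equation}\label{G}
G\ll T,\qquad\bar G\ll1,\qquad\bar G'-\bar G\ll x;\qquad\text{also}\quad\bar G(0)\asymp\gamma\asymp1 .
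\end{equation}
By \eqref{mix},
\begin{equation}\label{cgf}
\BE\big(e^{(1-x)uU}\mid C\big)=\exp\Big(Kx\int_0^uG\Big).
\end{equation}
Thus $\BE(U\mid C)=KyG(0)$ and $n=Ky\bar G(0)$. We define
\begin{equation}\label{vxi}
v=\BE\Var(U\mid C)=Ky(1+y)\gamma,\qquad\xi=\frac{\BE(U\mid C)-n}{\sqrt v}=\sqrt{\frac{Kx}{\gamma}}\,H(0).
\end{equation}

By an \emph{admissible form} we mean a random variable
$$\ell=K^{-1/2}\sum_m\alpha_m(C_m-\lambda_m)$$
with nonrandom real coefficients $\alpha_m=O(\omega_m)$. For such a form, $\log\BE e^{\pm\ell}\ll K^{-1}\sum\lambda_m\alpha_m^2\ll1$. Set
$$\|H\|=\max_{|u|\le r}\big(|H|+x^{-1}|H'-H|\big),\qquad W=\sqrt K\,\|H\|,$$
and note that $|H'|\le\|H\|$ for $|u|\le r$. At each point of the circle $|u|=2r$, the real and imaginary parts of $\sqrt KH$ and of $\sqrt K(H'-H)/x$ are admissible, by Lemma~\ref{one}$(iii)$. By Cauchy's formula, $W$ is at most twice the mean over this circle of the sum of their moduli. The inequalities of Jensen and H\"older then give $\BE e^W\ll1$. The forms $(C_1-K)/\sqrt K$ and $\sqrt K(T-\BE T)$ are admissible too. Hence the event
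$$\cA=\big\{C_1\ge K/2,\quad T\le\BE T+1,\quad W_j\le K^{1/10}\text{ for all }j\big\}$$
satisfies
\begin{equation}\label{bad}
\PP(\cA^c)\ll d\exp(-K^{1/10})\ll\exp(-K^{1/11}).
\end{equation}

We shall use Laplace's method in the following standard form. Let $\psi$ be a complex function on a fixed interval $[-\tau_0,\tau_0]$, with its first four derivatives $O(1)$, with $\psi(0)=\psi'(0)=0$ and $\Re\psi(\tau)\le-c\tau^2$. Then
\begin{equation}\label{laplace}
\int_{-\tau_0}^{\tau_0}e^{M\psi(\tau)}d\tau=\sqrt{\frac{2\pi}{-M\psi''(0)}}\,\big(1+O(1/M)\big),\qquad M\ge1 .
\end{equation}
Indeed, the integrand is $e^{M\psi''(0)\tau^2/2}\big(1+M\psi'''(0)\tau^3/6\big)+O\big((M\tau^4+M^2\tau^6)e^{-cM\tau^2}\big)$.

Finally, write $\pi_l=l^le^{-l}/l!$, with $\pi_0=1$. By Stirling's formula, $-\log(\sqrt{2\pi l}\,\pi_l)\asymp1/l$ for $l\ge1$. Since $\pi_{l-1}/\pi_l=e(1-1/l)^{l-1}$ lies between $1$ and $e^{1/l}$, we also have
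\begin{equation}\label{pi}
1\le\pi_{l-k}/\pi_l\le\exp\Big(\frac{k}{l-k+1}\Big),\qquad0\le k\le l .
\end{equation}

The next lemma explains the shape of \eqref{formula}. For a nearly Poisson variable, the variance accounts for the whole first order deviation from the Poisson probability, even when the mean is $1$.

\begin{lemma}\label{poisson}
Let $l\ge1$ be an integer and $0<\eta\le1/20$. Suppose that $X$ takes values in $\BZ_+$ and that, for $|w|\le1$,
$$\BE w^X=\exp\Big(l(w-1)+l\sum_{k\ge2}e_k(w-1)^k\Big),\qquad|e_k|\le\eta^{k-1}.$$
Then $\PP(X=l)=\pi_l\sqrt{l/\Var X}\,\big(1+O(\eta^2/l)\big)$, with an absolute constant.
\end{lemma}

\proof We have $\Var X=l(1+2e_2)$. For complex $t$ with $|t|\le1/(20\eta)$ put
$$\psi_t(\tau)=e^{i\tau}-1-i\tau+\sum_{k\ge2}e_kt^{k-1}(e^{i\tau}-1)^k,\qquad P(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{l\psi_t(\tau)}d\tau,$$
so that $P(1)=\PP(X=l)$. The sum over $k$ has modulus at most $|e^{i\tau}-1|^2/18$, while $\Re(e^{i\tau}-1)=-|e^{i\tau}-1|^2/2$. So \eqref{laplace} applies uniformly in $t$. With Stirling's formula it shows that the analytic function
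$$R(t)=\pi_l^{-1}\sqrt{1+2te_2}\;P(t)$$
is $1+O(1/l)$ in the whole disc. Now $P(0)=\pi_l$ and
$$P'(0)=le_2\,[w^l]\,(w-1)^2e^{l(w-1)}=le_2\pi_l\Big(\frac{l-1}{l}-2+1\Big)=-e_2\pi_l .$$
Hence $R-1$ has a zero of order at least two at $0$. Schwarz's lemma gives $R(1)-1\ll\eta^2/l$. \qed

\noindent{\bf The conditional expansion.} For an integer $h$ define
$$q(h)=\pi_n^{-1}\sqrt{v/n}\ \PP(U=n+h\mid C).$$
Only $h=0$ is needed for Theorem~\ref{main}. The other values are used for Theorem~\ref{hf}.

\begin{proposition}\label{cond}
There are admissible forms $\ell_1,\ldots,\ell_4$, all of size $O(W)$, such that on the event $\cA$, for $|h|\le cn$,
$$\log q(h)=-\frac{\xi^2}{2}+\frac{x\ell_1+x\ell_2^2\ell_3+h\ell_4}{\sqrt K}+O\Big(\frac{(x+|h|)(1+W^4)}{K}+\frac{h^2}{n}\Big).$$
\end{proposition}

\proof Fix $C$ in $\cA$ and put $l=n+h$. There are three steps. We first solve Khintchine's equation for the conditional law. Next we prove a local limit theorem at this solution. Lastly we expand the result in powers of $H$.

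\medskip
{\bf Step 1.} By \eqref{G} there is a constant $r_1\le r$ such that $|\bar G'-\gamma|\le\gamma/4$ for $|u|\le r_1$. Fix a constant $\varepsilon>0$ with $\varepsilon\le\gamma r_1/4$. For complex $t,a$ with $|t|\,\|H\|\le\varepsilon$ and $|a|\le\varepsilon$, consider
$$D(u)=\bar G(u)+tH(u)-\bar G(0)-a .$$
On $|u|=r_1$ we have $|D(u)-\gamma u|\le3\gamma r_1/4$, and inside this circle $|D'-\gamma|\le\gamma/2$. By Rouch\'e's theorem $D$ has a unique zero $u(t,a)$ in $|u|<r_1$. It is analytic in $(t,a)$, and real when $t$ and $a$ are real. The functions
$$I(t,a)=\int_0^{u(t,a)}D(u)\,du,\qquad J(t,a)=\log\frac{D'(u(t,a))}{\gamma}$$
are analytic and $O(1)$. When $a=0$, the bound \eqref{G} and the definition of $\|H\|$ show that at $u=u(t,0)$
$$D'(u)=\bar G(u)+tH(u)+O(x)=\bar G(0)+O(x)=\gamma+O(x).$$
Therefore
\begin{equation}\label{J}
J(t,0)=O(x).
\end{equation}

On $\cA$ we have $\|H\|\le K^{-2/5}$, so $t=1$ is allowed. From now on let $a=h/(Ky)$. Then $|a|\asymp|h|/n$, and we may assume $|a|\le\varepsilon/2$ and $|h|\le n/2$. Put $u_0=u(1,a)$, and let $X$ have the conditional law of $U$ tilted by $e^{(1-x)u_0U}$. By \eqref{cgf},
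\begin{equation}\label{tilt}
\BE X=l,\qquad\Var X=ve^{J(1,a)},\qquad\PP(U=l\mid C)=e^{KxI(1,a)}\,\PP(X=l).
\end{equation}

{\bf Step 2.} We show that
\begin{equation}\label{llt1}
\PP(X=l)=\pi_l\sqrt{l/\Var X}\,\big(1+O(x/K)\big).
\end{equation}
Let $\tilde x=xe^{(1-x)u_0}$. Then $x/2\le\tilde x\le2x$ and $\frac34(1-x)\le1-\tilde x\le\frac54(1-x)$, and
$$\BE w^X=\prod_m\big(B(\tilde x^mw^m)/B(\tilde x^m)\big)^{C_m}.$$

On $\cA$ we have $C_m\le KT/\omega_m\ll K2^{m/4}$. So $\Lambda(z)=\sum_mC_m\log B(z^m)$ is analytic and $O(K)$ in a disc $|z|\le r_2$ of constant radius. If $x\le r_2/4$, then $\log\BE w^X=\Lambda(\tilde xw)-\Lambda(\tilde x)$. The coefficient of $w-1$ in this function is $l$. By Cauchy's estimate, the coefficient of $(w-1)^k$ is $O(K(4x/r_2)^k)$. Since $l\asymp Kx$, there is a constant $x_0>0$ such that for $x\le x_0$ Lemma~\ref{poisson} applies with $\eta\ll x$. This gives \eqref{llt1} for $x\le x_0$.

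Now let $x>x_0$. We use
$$\PP(X=l)=\frac1{2\pi}\int_{-\pi}^\pi\BE e^{i\theta(X-l)}d\theta,\qquad|\BE e^{i\theta X}|\le\Big|\frac{B(\tilde xe^{i\theta})}{B(\tilde x)}\Big|^{K/2},$$
where the inequality holds because $C_1\ge K/2$. Write $\theta=(1-x)\tau$. For $|\theta|\le1-\tilde x$ the modulus of the integrand is at most $e^{-cK\tau^2}$, by Lemma~\ref{one}$(i)$. Condition $(II)$ extends to arguments in $[x_0/2,1/2]$ by compactness, because $b_0,b_1>0$. So for $1-\tilde x\le|\theta|\le\pi$ the modulus is at most
$$\exp\big(-cK(1-x)^{\rho-\kappa}\big)\le\exp(-cK^{\kappa/\rho}),$$
by Lemma~\ref{saddle}$(iii)$. Thus the range $|\tau|\ge r/2$ contributes $O(\exp(-cK^{\kappa/\rho}))$. This is negligible, since $\Var X\le K^{O(1)}$. For $|\tau|\le r/2$ the integrand is $e^{K\psi(\tau)}$, where
$$\psi(\tau)=x\int_0^{i\tau}\big(G(u_0+u)-G(u_0)\big)du .$$
This function satisfies the hypotheses of \eqref{laplace}, by \eqref{G} and the bound just proved. Hence $\PP(X=l)=(2\pi\Var X)^{-1/2}(1+O(1/K))$. As $l\gg K$, Stirling's formula turns this into \eqref{llt1}.

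\medskip
{\bf Step 3.} We have $\log(\pi_l\sqrt l)=\log(\pi_n\sqrt n)+O(h^2/n)$, trivially if $h=0$ and by Stirling's formula otherwise. So \eqref{tilt} and \eqref{llt1} give
$$\log q(h)=KxI(1,a)-\tfrac12J(1,a)+O(x/K+h^2/n).$$
Here $\partial I/\partial a=-u$, while $\partial u/\partial a$ and $\partial J/\partial a$ are $O(1)$ by Cauchy's estimate. Since $Kxa=(1-x)h$, we obtain
\begin{equation}\label{logq}
\log q(h)=KxI(1,0)-\tfrac12J(1,0)-(1-x)h\,u(1,0)+O(x/K+h^2/n).
\end{equation}
By Step 1 and \eqref{J}, the functions $u(t,0)$, $I(t,0)$ and $J(t,0)/x$ are bounded in the disc $|t|\le\varepsilon/\|H\|$, whose radius exceeds $2$. Their Taylor remainders of order $k$ at $t=1$ are therefore $O(\|H\|^k)$. Write $H_0=H(0)$, $H_1=H'(0)$ and $\gamma_2=\bar G''(0)$. From $D(u(t,0))=0$ and $\partial I/\partial t=\int_0^{u(t,0)}H$ we find
\begin{align*}
u(1,0)&=-\frac{H_0}{\gamma}+O(\|H\|^2),\\
I(1,0)&=-\frac{H_0^2}{2\gamma}+H_0^2\Big(\frac{H_1}{2\gamma^2}-\frac{\gamma_2H_0}{6\gamma^3}\Big)+O(\|H\|^4),\\
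J(1,0)&=\frac{H_1-H_0}{\gamma}-\frac{(\gamma_2-\gamma)H_0}{\gamma^2}+O(x\|H\|^2).
\end{align*}
By \eqref{G} and Cauchy's estimate, $\gamma_2-\gamma\ll x$. The variables $\sqrt KH_0$, $\sqrt KH_1$ and $\sqrt K(H_1-H_0)/x$ are admissible forms of modulus at most $W$. Substituting in \eqref{logq} and using \eqref{vxi} proves the proposition. \qed

Outside $\cA$ a rough bound will do. However, we cannot afford to lose a constant factor in each coordinate, because $d$ may exceed $K$.

\begin{lemma}\label{rough}
For almost every $C$ and all $|h|\le n/2$,
$$q(h)\le\exp\Big(O\big(|h|/n+x(1+T)\log K\big)\Big).$$
\end{lemma}

\proof Put $l=n+h$. We have $\pi_l/\pi_n=e^{O(|h|/n)}$ by \eqref{pi}. Also $v/n=(1+y)(1+O(x))\le K^{O(x)}$, by \eqref{G} and Lemma~\ref{saddle}$(iii)$. So it suffices to prove
\begin{equation}\label{goal}
\PP(U=l\mid C)\le\pi_l\,K^{O(x(1+T))}.
\end{equation}
Since $1/\pi_l\ll\sqrt N\le K^{O(1)}$, this is trivial unless $x(1+T)$ is less than a small constant, which we now assume.

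In \eqref{mix} write $U=Y+R$, where $Y$ is the number of summands $m\zeta_{j,m,i}$ equal to $1$, and $R$ is the total of those exceeding $1$. Given $C$ and the positions and values of the latter, $Y$ is binomial with success probability $\varphi=b_1x/(1+b_1x)$. For $k\ge1$, the probability of $k$ successes in $M$ trials is largest when $M=\lfloor k/\varphi\rfloor$. For this $M$ it is at most
$$\binom Mk\Big(\frac kM\Big)^k\Big(1-\frac kM\Big)^{M-k}=\frac{\pi_k\pi_{M-k}}{\pi_M}\le\pi_k\,e^{\varphi/(1-\varphi)}=\pi_ke^{b_1x},$$
by \eqref{pi}. The final bound also holds for $k=0$. By \eqref{pi} again, $\pi_{l-R}\le\pi_l(1+4R/l)$ when $R\le l/2$. Hence
$$\PP(U=l\mid C)\le e^{b_1x}\pi_l\big(1+4\BE(R\mid C)/l\big)+\PP(R>l/2\mid C).$$
Given $C$, the variable $R$ is a sum of independent nonnegative integer variables. Its conditional mean and variance are both bounded by the sum of their second moments, which is
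$$\ll x^2C_1+\sum_{m\ge2}m^2x^mC_m\ll Kx^2T\ll lxT .$$
As $xT$ is small, the mean is at most $l/4$. Chebyshev's inequality then gives $\PP(R>l/2\mid C)\ll xT/l\ll\pi_lxT$, and \eqref{goal} follows. \qed

\subsection{Completion of the proof of Theorem~\ref{main}}

It remains to multiply the conditional probabilities and average over $C$. We restore the index $j$. Let $\bxi=(\xi_1,\ldots,\xi_d)$, let $|\bxi|$ be its Euclidean norm, and let $\Gamma$ be its covariance matrix. By conditional independence, $\Sigma$ is the sum of the diagonal matrix with entries $v_j$ and the covariance matrix of $\BE(\bU\mid C)$. Therefore
\begin{equation}\label{det}
\det\Sigma=\det(\Id+\Gamma)\prod_{j=1}^dv_j .
\end{equation}

\begin{lemma}\label{gauss}
$(i)$ $\det(\Id+\Gamma)\ll s$.

$(ii)$ $\BE e^{-|\bxi|^2/2}=\det(\Id+\Gamma)^{-1/2}+O(s^3/K)$.

$(iii)$ If $\ell$ is admissible and $k\in\{1,3\}$, then $\BE\big(\ell^ke^{-|\bxi|^2/2}\big)\ll s^{9/2}K^{-1/2}$.
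\end{lemma}

\proof By \eqref{vxi}, $\bxi=K^{-1/2}\sum_m(C_m-\lambda_m)\bA_m$, where $\bA_m$ has coordinates $\sqrt{x_j/\gamma_j}\,g_m(0;x_j)$. Thus $|\bA_m|\ll\sqrt s\,\omega_m$ and $\Gamma=K^{-1}\sum_m\lambda_m\bA_m\bA_m^{T}$. By Lemma~\ref{saddle}$(i)$, the terms with $m\ge2$ form a positive semidefinite matrix of trace $O(se^{-cs})$. Hence
\begin{equation}\label{detG}
\det(\Id+\Gamma)=(1+|\bA_1|^2)\exp\big(O(se^{-cs})\big),
\end{equation}
which gives $(i)$.

Let $\bw$ be a standard normal vector in $\mathbb R^d$, independent of $C$. Then $e^{-|\bxi|^2/2}=\BE(\cos\bw\cdot\bxi\mid C)$. Let $\alpha_m$ be the coefficients of $\ell$, and for real $\tau$ put $\theta_m=K^{-1/2}(\bw\cdot\bA_m+\tau\alpha_m)$. We have
$$\BE\big(e^{i(\bw\cdot\bxi+\tau\ell)}\mid\bw\big)=e^{-R(\tau)+iS(\tau)},$$
$$R(\tau)=\sum_m\lambda_m(1-\cos\theta_m)\ge0,\qquad S(\tau)=\sum_m\lambda_m(\sin\theta_m-\theta_m).$$
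For $p=2,3,4$ set $\mu_p=K^{-p/2}\sum_m\lambda_m(|\bw\cdot\bA_m|+|\alpha_m|)^p$. The variable $\bw\cdot\bA_m$ is normal with variance $O(s\omega_m^2)$. So by Minkowski's inequality the $L^4$ norm of $\mu_p$ is $O(s^{p/2}K^{1-p/2})$.

At $\tau=0$ we have
$$e^{-R}\cos S=e^{-\bw^T\Gamma\bw/2}+O(\mu_4+\mu_3^2).$$
Averaging over $\bw$ gives $(ii)$.

For odd $k$, the quantity $\BE(\ell^k\cos\bw\cdot\bxi\mid\bw)$ is, up to sign, the $k$-th derivative of $e^{-R}\sin S$ at $\tau=0$. At this point $S,S',S'',S'''$ are $O(\mu_3)$, and $R',R'',R'''$ are $O(\mu_2+\mu_3)$. Every term of the derivative contains $\sin S$ or a derivative of $S$. So the derivative is $O\big(\mu_3(1+\mu_2+\mu_3)^3\big)$, and averaging over $\bw$ gives $(iii)$. \qed

For $\bh\in\BZ^d$ write $|\bh|_1=\sum|h_j|$ and
$$\Delta=\Delta(\bh)=\frac{(1+|\bh|_1)^2}{K}+\sum_{j=1}^d\frac{h_j^2}{n_j}.$$

\begin{theorem}[Local limit theorem]\label{llt}
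If $N$ is large and $\Delta\le K^{-1/2}$, then
$$\PP(\bU=\bn+\bh)=\frac{1+O(s^6\Delta)}{\sqrt{\det\Sigma}}\ \prod_{j=1}^d\sqrt{n_j}\,\pi_{n_j}.$$
\end{theorem}

\proof Let $Q=\prod_jq_j(h_j)$. By conditional independence,
$$\PP(\bU=\bn+\bh)=\BE Q\cdot\prod_j\pi_{n_j}\sqrt{n_j/v_j}.$$
In view of \eqref{det} and Lemma~\ref{gauss}$(i)$, it is enough to show that
\begin{equation}\label{EQ}
\BE Q=\det(\Id+\Gamma)^{-1/2}+O(s^{11/2}\Delta).
\end{equation}
The hypothesis gives $|\bh|_1\le K^{1/4}$ and $\sum|h_j|/n_j\le K^{-1/2}$. So Proposition~\ref{cond} and Lemma~\ref{rough} apply to every coordinate.

Since $s\ll\log K$, Lemma~\ref{rough} gives $Q^2\le\exp(A(1+T)\log^2K)$ for a constant $A$. Moreover,
$$\log\BE e^{AT\log^2K}=\sum_m\lambda_m\big(e^{A\omega_mK^{-1}\log^2K}-1\big)\ll\log^2K .$$
By \eqref{bad} and the Cauchy--Schwarz inequality, the event $\cA^c$ contributes $O(1/K)$ to $\BE Q$.

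On $\cA$, Proposition~\ref{cond} gives $\log Q=-|\bxi|^2/2+Y+O(V)$, where
$$Y=K^{-1/2}\sum_j\big(x_j\ell_{j1}+x_j\ell_{j2}^2\ell_{j3}+h_j\ell_{j4}\big),\qquad V=\Delta+K^{-1}\sum_j(x_j+|h_j|)(1+W_j^4).$$
Both $Y$ and $V$ are $o(1)$ on $\cA$, because $W_j\le K^{1/10}$ there. Hence on $\cA$
$$Q=e^{-|\bxi|^2/2}(1+Y)+O(Y^2+V).$$
The $W_j$ have bounded moments, so $\BE Y^2\ll(s+|\bh|_1)^2/K\ll s^2\Delta$ and $\BE V\ll s\Delta$. Using \eqref{bad} once more, we get
$$\BE Q=\BE\big(e^{-|\bxi|^2/2}(1+Y)\big)+O(s^2\Delta).$$
The identity $6\ell_2^2\ell_3=(\ell_2+\ell_3)^3-(\ell_2-\ell_3)^3-2\ell_3^3$ allows us to apply Lemma~\ref{gauss}$(iii)$ to every term of $Y$. This gives
$$\BE\big(Ye^{-|\bxi|^2/2}\big)\ll(s+|\bh|_1)s^{9/2}/K\ll s^{11/2}\Delta .$$
Now \eqref{EQ} follows from Lemma~\ref{gauss}$(ii)$. \qed

Taking $\bh=\mathbf 0$ and using \eqref{rep}, we obtain \eqref{formula} with relative error $O(s^6/K)$. By Lemma~\ref{saddle}$(iii)$,
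$$s^6/K\ll s^6\big(se^{-cs}/N\big)^{\frac{\rho}{\rho+1}}\ll N^{-\frac{\rho}{\rho+1}} .$$
This proves Theorem~\ref{main}. \qed

\noindent{\bf Proof of the corollaries.} Corollary $(i)$ is the case $a_m=b_k=1$, in which $\rho=1$. Corollary $(ii)$ follows from \eqref{formula} and $-\log(\sqrt{2\pi l}\,\pi_l)\asymp1/l$.

For $(iii)$ let all $b_k=1$. Then $g_1(0)=g_1'(0)=1$, and for partitions as well as assemblies
\begin{equation}\label{unw}
K=\prod_j(1+y_j),\qquad n_j\asymp Ky_j,\qquad n_j=Ky_j\big(1+O(e^{-cs})\big).
\end{equation}
Thus $\log K\gg\sum_j\min(1,n_j/K)\ge N/\max(K,n_1,\ldots,n_d)$. The hypothesis implies $\max n_j=o(N/\log N)$, so $K\gg N/\log N$. It follows that $\sum y_j^2=o(1)$, and therefore $s=\log K+o(1)\to\infty$ and $Ks\sim N$.

Also $\lambda_m\ll1$ for $m\ge2$. So by \eqref{gm}, both $\bar G_j(0)$ and $\gamma_j$ equal $1+O(x_j/K)$. Hence $\prod(v_j/n_j)\sim K$ and $|\bA_1|^2\sim s$. From \eqref{det} and \eqref{detG} we get $\det\Sigma\sim N\prod n_j$.

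For assemblies the equation $n_j=Ky_j$ is exact. So $K$ is the root $k$ in \eqref{explicit}, and the minimum of $e^\Phi$ is $e^{k-1}\prod(1+k/n_j)^{n_j}$. The entropy of partitions exceeds that of assemblies by $\sum_{m\ge2}(Z(\bx^m)-1)/m$. This difference is nonnegative everywhere, and it is $O(\sum x_j^2)=o(1)$ at the point of minimum for assemblies. So the two minima differ by $o(1)$, and \eqref{formula} becomes \eqref{explicit}. \qed

\subsection{Asymptotics of highly factorable numbers}

We prove Theorem~\ref{hf} by comparing $\nu$ with nearby integers, as in Erd\H{o}s' work on highly composite numbers \cite{E}. The comparisons are made precise by Theorem~\ref{llt}.

Let $\nu$ be a large highly factorable number and $L=\log\nu$. Since $F$ depends only on the multiset of exponents, $\nu=p_1^{n_1}\cdots p_d^{n_d}$, where $p_j$ is the $j$-th prime and $n_1\ge\cdots\ge n_d\ge1$. We have $N\le2L$, and $p_{d+1}\ll L$ by Chebyshev's estimate. We use the preceding notation with all $a_m=b_k=1$, so that \eqref{unw} holds.

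\medskip
{\bf Step 1. Rough bounds.} We first show that
\begin{equation}\label{P}
p_d=L^{1-o(1)},
\end{equation}
a fact also proved in \cite{CEP}. Suppose that $p_d\le L^{1-\eta}$ for a fixed $\eta>0$. Put $\sigma=1-(1+\eta)\log\log L/\log L$ and $z_j=p_j^{-\sigma}$. Then $\sum z_j\ll(\log L)^{1-\eta^2}\log\log L$, so $\log f(\bz)\ll Z(\bz)=L^{o(1)}$. The inequality $F(\nu)\le\nu^\sigma f(\bz)$ now contradicts \eqref{cep}.

Next let $\mu$ be an integer with $\log\mu\sim L$, and let the prime $p$ have exponent $a\ge0$ in $\mu$. Every factorization of $\mu p$ comes from one of $\mu$, by adjoining $p$ or by multiplying one factor by $p$. Hence
\begin{equation}\label{up}
F(\mu p)\le2LF(\mu).
\end{equation}
Suppose in addition that $\log F(\mu)\ge(1-o(1))L$ and that all prime factors of $\mu$ are $O(L)$. We claim that
\begin{equation}\label{low}
(a+1)F(\mu p)\ge L^{1-o(1)}F(\mu).
\end{equation}
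Fix $\eta\in(0,1/2)$ and let $D=\lfloor L^{1-2\eta}\rfloor$. A factorization with at most $D$ distinct factors is determined by their multiplicities and by an ordered representation of $\mu$ as a product of $D$ positive integers. So the number of such factorizations is at most
$$(2L)^D\mu^{1-\eta}\prod_{p_j\mid\mu}(1-p_j^{\eta-1})^{-D}=\exp\big((1-\eta+o(1))L\big)=o(F(\mu)).$$
In each of the other factorizations we can multiply any one of at least $D$ distinct factors by $p$. A given factorization of $\mu p$ is obtained at most $a+1$ times, since it has at most $a+1$ factors divisible by $p$. As $\eta$ is arbitrary, \eqref{low} follows.

If $p_j^h<p_d$, then $\nu p_j^h/p_d<\nu$. Since $\nu$ is highly factorable, \eqref{up} gives
\begin{equation}\label{swap}
F(\nu p_j^h)\le2LF(\nu)\qquad\text{whenever }p_j^h<p_d .
\end{equation}
Fix $h\ge1$. Applying \eqref{low} $h$ times and comparing with \eqref{swap} and \eqref{P}, we obtain
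\begin{equation}\label{large}
n_j\ge L^{1-1/h-o(1)}\qquad\text{for }p_j\le L^{1/(h+1)} .
\end{equation}
In particular $n_j=L^{1-o(1)}$ for every fixed $j$. By \eqref{unw}, $K\ge y_1\cdots y_J\ge(L^{1-o(1)}/K)^J$ for every fixed $J$, and also $K\log K\ll N$. Hence $K=L^{1+o(1)}$.

For a rational number $t=\prod_{j\le d}p_j^{h_j}$ put $\chi(t)=\bh\cdot\bd$. Then $\chi(tt')=\chi(t)+\chi(t')$. By \eqref{rep} and Theorem~\ref{llt},
\begin{equation}\label{ratio}
\log\frac{F(\nu t)}{F(\nu)}=\chi(t)+O\big(\Delta(\bh)\log^6L\big),\qquad\text{provided }\Delta(\bh)\le K^{-1/2}.
\end{equation}

{\bf Step 2. The exponents.} Fix $j$. Let $h$ be the largest integer with $p_j^h<p_d$, so that $h\sim\log L/\log p_j$. By \eqref{swap} and \eqref{ratio}, $h\delta_j\le(1+o(1))\log L$.

Now let $h$ be the least integer with $p_j^h>p_{d+1}$, so that again $h\sim\log L/\log p_j$. By \eqref{up}, the integer $\mu=\nu/p_j^h$ satisfies the hypotheses of \eqref{low}. Since $\mu p_{d+1}<\nu$, we get $F(\nu)>F(\mu p_{d+1})\ge L^{1-o(1)}F(\mu)$. By \eqref{ratio}, $h\delta_j\ge(1-o(1))\log L$.

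Thus $\delta_j\to\log p_j$, that is, $y_j\to1/(p_j-1)$, for every fixed $j$. Since $\sum1/p_j$ diverges, $s\to\infty$. So \eqref{unw} gives $n_j\sim Ky_j$ uniformly in $j$. As the $n_j$ do not increase, for each fixed $J$ we have $y_j\le(1+o(1))/(p_J-1)$ for all $j\ge J$. Consequently
\begin{equation}\label{NK}
\log L\sim\log K=\sum_j\log(1+y_j)\sim\sum_jy_j\sim N/K .
\end{equation}

It remains to find $N$. The trivial bound $F(\nu)\le N^N$ and \eqref{cep} give $N\ge(1-o(1))L/\log L$. For the opposite inequality, note that $n_j/x_j\ll K$ and $\sum_{j\le d}1/p_j\ll\log\log L$. By Jensen's inequality and \eqref{NK},
$$\bn\cdot\bd-L=\sum_jn_j\log\frac1{x_jp_j}\le N\log\Big(\frac1N\sum_j\frac{n_j}{x_jp_j}\Big)\le-(1+o(1))N\log\log L .$$
The series $\log f$ has nonnegative coefficients and no constant term, so $\log f(\bx)\le\sum_jx_j\partial_j\log f(\bx)=N$. Therefore \eqref{rep} gives
$$\log F(\nu)\le L-(1+o(1))N\log\log L .$$
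Comparison with \eqref{cep} shows that $N\le(1+o(1))L/\log L$. Hence $N\sim L/\log L$, and $K\sim L/\log^2L$ by \eqref{NK}. Since $n_j\sim K/(p_j-1)$ for fixed $j$, part $(i)$ is proved.

\medskip
{\bf Step 3. The gaps.} Fix an integer $l\ge12$. In this step constants may depend on $l$. Put $w=\lfloor L^{1/l}\rfloor$, $t_0=2$, and
$$t_i=\prod_{k=0}^i(w+k)^{(-1)^{k+1}\binom ik},\qquad1\le i\le l-6 .$$
Up to sign, $\log t_i$ is an $i$-th difference of the logarithm, and $\log t_i\sim(i-1)!\,w^{-i}$. Hence $t_{i-1}/t_i^{2w}<1$ for $1\le i\le l-6$.

The numbers $t_i$ and $t_{i-1}/t_i^{2w}$ involve only primes $p_j\le2w$. For these, $n_j\ge L^{1-2/l}$, by \eqref{large} with $h=l-2$. Their exponent vectors satisfy $|\bh|_1\ll w\log L$. So \eqref{ratio} applies to them, with an error at most $E=L^{-1+5/l}$.

Since $\nu$ is highly factorable, $F(\nu t_{i-1}/t_i^{2w})<F(\nu)$. Therefore $\chi(t_{i-1})-2w\chi(t_i)\le E$. Starting from $\chi(t_0)=\delta_1\to\log2$, we obtain by induction
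$$\chi(t_{l-6})\ge\delta_1(2w)^{-(l-6)}-E\gg L^{-1+6/l}.$$
This exceeds $E$, so $F(\nu t_{l-6})>F(\nu)$ by \eqref{ratio}. The next highly factorable number is therefore at most
$$\nu t_{l-6}=\nu\big(1+O(L^{-1+6/l})\big).$$
It follows that $[\sqrt X,X]$ contains $\gg(\log X)^{2-6/l}$ highly factorable numbers. As $l$ is arbitrary, part $(ii)$ is proved. \qed

\end{document}
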